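# A short proof of Borman's reduction theorem for quasi-morphisms and quasi-states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borman proved that homogeneous quasi-morphisms and symplectic quasi-states descend from a polarized manifold to its hyperplane section, under a smallness condition on the skeleton. We give a short proof of the full result. Borman's lift of Hamiltonians commutes exactly with concatenation in time, and this reduces the construction of the quasi-morphism to the vanishing of one integral. The proof also improves the bound on the defect from $2D(\mu)$ to $D(\mu)$.

## 1. Introduction

### Conventions

On a closed connected symplectic manifold $(M^{2n},\omega)$ we put $\omega(X_H,\cdot)=-dH$, $\{H,K\}=dH(X_K)$ and $\operatorname{vol}M=\int_M\omega^n$. We write $\|\cdot\|$ for the uniform norm.

The group $\widetilde{\rm Ham}(M)$ consists of Hamiltonian isotopies up to smooth homotopy with fixed endpoints. The class of the flow of a Hamiltonian $H=(H_t)_{t\in[0,1]}$ is denoted $[H]$. We call $H$ *normalized* if every $H_t$ has mean zero, and we put
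$$\operatorname{Cal}(H)=\int_0^1\!\!\int_M H_t\,\omega^n\,dt .$$
A set $W$ is *displaceable* if $\varphi(W)\cap\overline W=\emptyset$ for some $\varphi\in{\rm Ham}(M)$.

A *homogeneous quasi-morphism* is a real function $\mu$ on a group such that $\mu(g^k)=k\mu(g)$ for all $k\in\mathbb Z$, and whose *defect*
$$D(\mu)=\sup_{g,h}|\mu(gh)-\mu(g)-\mu(h)|$$
is finite. It is additive on commuting elements $g,h$, as one sees by applying this bound to $g^k,h^k$.

Such a function on $\widetilde{\rm Ham}(M)$ is *Calabi on* an open set $U$ if $\mu[H]=\operatorname{Cal}(H)$ whenever $H$ is supported in $U$. It has the *Calabi property* if it is Calabi on every displaceable open set. It is *stable*, with constant $B>0$, if for all normalized $H,K$
$$\int_0^1\min(H_t-K_t)\,dt\le\frac{\mu[K]-\mu[H]}{B}\le\int_0^1\max(H_t-K_t)\,dt .$$

A *symplectic quasi-state* [EP] is a monotone functional $\zeta:C^\infty(M)\to\mathbb R$ with $\zeta(1)=1$ that is *quasi-linear*: $\zeta(H+cK)=\zeta(H)+c\,\zeta(K)$ whenever $\{H,K\}=0$ and $c\in\mathbb R$. The quasi-state associated with a stable $\mu$ having the Calabi property is
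$$\zeta_\mu(H)=\frac{\operatorname{Cal}(H)-\mu[H]}{\operatorname{vol}M}.$$
Remark 1 verifies the properties of $\zeta_\mu$ that we use.

### The setting

Let $(M,\omega)$ be a closed Kähler manifold with $[\omega]$ integral. Let $\Sigma\subset M$ be a closed connected complex hypersurface Poincaré dual to $[\omega]$, and put $\sigma=\omega|_\Sigma$. Then $\operatorname{vol}M=\operatorname{vol}\Sigma$, and we denote this number by $\operatorname{vol}$.

Borman's theorems are stated in terms of Biran's decomposition [Bi, Theorem 2.6.A]. It identifies the complement of a compact set $\Delta\subset M$, the *skeleton*, with the open unit disc bundle $\pi:E\to\Sigma$ of the normal bundle. Off the zero section,
$$\omega=\rho\,\pi^*\sigma-d\rho\wedge\alpha,\qquad \rho=1-r^2. \tag{1}$$
Here $r$ is the fibre radius and $\alpha$ is the angular connection form. Thus $\alpha(R)=1$, where $R$ generates the rotation of the fibres by $\mathbb R/\mathbb Z$. For $0<a<1$ put $E_a=\{r\le a\}$.

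A *profile* is a smooth function $\theta\ge0$ on $E$ that depends only on $r$ and vanishes for $r$ near $1$. We extend it by zero to $M$. For a function or Hamiltonian $F$ on $\Sigma$, its *lift* is
$$\theta F:=\theta\cdot(F\circ\pi),$$
also extended by zero to $M$.

Given an open neighbourhood $U$ of $\Delta$, call $\theta$ *admissible* if $\theta=\rho$ on some $E_a$ with $M\setminus U\subset\{r<a\}$. Borman's profiles $\theta_\epsilon$ equal $\rho$ on $E_{1-\epsilon}$. Since $M\setminus U$ is compact in $E$, they are admissible for all small $\epsilon$.

### The theorems

**Theorem A.** *Let $\mu$ be a homogeneous quasi-morphism on $\widetilde{\rm Ham}(M)$ that is Calabi on an open neighbourhood $U$ of $\Delta$. Let $\theta$ be an admissible profile.*

1. *The formula $\hat\mu[F]=\mu[\theta F]$, for normalized $F$, defines a homogeneous quasi-morphism on $\widetilde{\rm Ham}(\Sigma)$. It is independent of $\theta$, and $D(\hat\mu)\le D(\mu)$.*
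2. *If $\mu$ is stable, then so is $\hat\mu$, with the same constant.*
3. *If $\mu$ is stable and has the Calabi property, then $\zeta_\mu(\theta)$ is positive and independent of $\theta$, and $\hat\mu/\zeta_\mu(\theta)$ has the Calabi property.*

**Theorem B.** *Let $\zeta$ be a symplectic quasi-state on $M$, and let $\theta$ be any profile with $\zeta(\theta)>0$. Then $\bar\zeta(F)=\zeta(\theta F)/\zeta(\theta)$ is a symplectic quasi-state on $\Sigma$. If $\zeta$ is $\rm Ham$-invariant, or vanishes on functions with displaceable support, then $\bar\zeta$ has the same property. If*
$$|\zeta(H+K)-\zeta(H)-\zeta(K)|\le C\sqrt{\|\{H,K\}\|}\quad\text{for all }H,K,$$
*then $\bar\zeta$ satisfies this inequality with constant $C\,\|\theta/\sqrt\rho\,\|/\zeta(\theta)$.*

### Previous work and what is new

These are the main results of Borman [Bo1, Theorems 4 and 5], where the defect bound is $2D(\mu)$. His proof treats the lift as an approximate homomorphism for the product $(F\#G)_t=F_t+G_t\circ f_t^{-1}$, where $f_t$ is the flow of $F$. It constructs $\hat\mu$ in five stages:

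- (a) computing the error terms for products and powers (Lemma 19 there);
- (b) introducing $\mu$-quasi-homomorphisms and $\mu$-homogeneous maps, to pull $\mu$ back to the path group (Lemma 17);
- (c) comparing different profiles;
- (d) treating contractible loops, by comparing two transport equations through the method of characteristics (Lemma 21);
- (e) pushing forward from the path group to the universal cover (Lemma 18).

The sequel [Bo2], on torus reduction of stable quasi-morphisms, follows the same scheme and quotes (b) and (e). Borman and Zapolsky [BZ, Theorem 1.8] streamline the technique for monotone quasi-morphisms on contactomorphism groups. Both results assume an order property that Theorem A(1) does not. Kawamoto [K] uses Borman's theorem and identifies $\hat\mu$ Floer-theoretically in certain monotone cases. I know of no other proof of Theorem A.

What is new here is the proof of Theorem A(1) in Section 3, and the bound $D(\hat\mu)\le D(\mu)$. We represent products by concatenation in time, which commutes exactly with the lift. Stages (a) and (b) then disappear, and no quasi-morphism on the path group is needed. One explicit integral replaces both (c) and (d). All that remains of (e) is the usual one-line passage to powers.

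The individual tools are classical. Lemma 1 is Borman's computation, and the deductions in Section 4 are shortened versions of his. Lemma 2 is variation of constants. It is an integrated form of Banyaga's identity [Ba, Proposition I.1.1], which is familiar from the homotopy invariance of the action spectrum [O]. Both lemmas are proved below.

## 2. Two computations

**Lemma 1.** *Let $\theta$ be a profile and $F\in C^\infty(\Sigma)$. On $E$,*
$$d\rho(X_{\theta F})=0,\qquad \pi_*X_{\theta F}=\frac\theta\rho\,X_F. \tag{2}$$
*If $F$ has mean zero, then so does $\theta F$.*

*Proof.* By continuity we may work off the zero section. Put $X=X_{\theta F}$. By (1),
$$d\rho(X)=-\omega(X,R)=d(\theta F)(R)=0 .$$
For $\xi\in\ker d\rho$, the equation $\omega(X,\xi)=-d(\theta F)(\xi)$ therefore reads
$$\rho\,\sigma(\pi_*X,\pi_*\xi)=-\theta\,dF(\pi_*\xi).$$
Since $\pi_*\xi$ is arbitrary, (2) follows.

Finally, $\omega^n=-n\rho^{n-1}d\rho\wedge\alpha\wedge\pi^*\sigma^{n-1}$. Integration over the fibres shows that $\int_M\theta F\,\omega^n$ is a constant multiple of $\int_\Sigma F\sigma^{n-1}$. ∎

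Now let $F$ be time-dependent, with flow $f_t$, and let $\psi_t$ be the flow of $\theta F$. It fixes $\Delta$, and integrating (2) gives
$$r\circ\psi_t=r,\qquad\text{and}\qquad \pi\circ\psi_t=f_t\circ\pi\ \text{ on }E_a\ \text{ if }\theta=\rho\text{ on }E_a. \tag{3}$$
For every $a<1$ some profile equals $\rho$ on $E_a$. Lifting a displacing isotopy with that profile shows that
$$W\subset\Sigma\text{ displaceable}\ \Longrightarrow\ \pi^{-1}(W)\cap E_a\text{ displaceable in }M. \tag{4}$$

**Lemma 2.** *Let $H^s$, $s\in[0,1]$, be a smooth family of Hamiltonians on a closed symplectic manifold, with flows $\psi^s_t$. Define its variation by*
$$V_s=\int_0^1(\partial_sH^s_t)\circ\psi^s_t\,dt .$$
*Then $-V$, with $s$ as time, generates the isotopy $s\mapsto(\psi^s_1)^{-1}\psi^0_1$, and*
$$[H^0]=[H^1]\,[-V].$$
*If every $H^s$ is normalized, then so is $V$.*

*Proof.* Write $\psi=\psi^s_t$, $X=X_{H^s_t}$ and $Y_t=(D\psi)^{-1}\partial_s\psi$. Differentiating $\partial_t\psi=X\circ\psi$ in local coordinates gives
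$$\partial_t(D\psi)=DX\cdot D\psi,\qquad \partial_t(\partial_s\psi)=DX\cdot\partial_s\psi+(\partial_sX)\circ\psi .$$
Hence $\partial_tY_t=(D\psi)^{-1}\big((\partial_sX)\circ\psi\big)$. Since $\psi$ is symplectic, this is the Hamiltonian vector field of $(\partial_sH^s_t)\circ\psi$. As $Y_0=0$, we get $Y_1=X_{V_s}$.

Differentiating $\psi^s_1\circ(\psi^s_1)^{-1}={\rm id}$ now gives $\partial_s(\psi^s_1)^{-1}=-X_{V_s}\circ(\psi^s_1)^{-1}$, which proves the first claim.

The square $(s,t)\mapsto(\psi^s_t)^{-1}\psi^0_t$ equals the identity on the sides $s=0$ and $t=0$. Its other two sides are therefore homotopic with fixed endpoints, that is, $[H^1]^{-1}[H^0]=[-V]$. The last claim holds because $\psi^s_t$ preserves volume. ∎

## 3. Construction of the quasi-morphism

We prove Theorem A(1). Let $F^0,F^1$ be normalized Hamiltonians on $\Sigma$ with $[F^0]=[F^1]$, and let $\theta^0,\theta^1$ be admissible profiles.

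**Step 1: the ambiguity is bounded.** We claim that
$$\big|\mu[\theta^0F^0]-\mu[\theta^1F^1]\big|\le D(\mu). \tag{5}$$

Join $F^0$ to $F^1$ by a smooth family of normalized Hamiltonians $F^s$ whose flows $f^s_t$ all have the same time-one map. By Lemma 2, the variation $v$ of this family is normalized, and $-v$ generates the constant isotopy. Since $\Sigma$ is connected, $v=0$.

Put $H^s=\big((1-s)\theta^0+s\theta^1\big)F^s$. By Lemmas 1 and 2, the variation $V$ of this family is normalized. Choose $a$ with $M\setminus U\subset\{r<a\}$ and $\theta^0=\theta^1=\rho$ on $E_a$. On $E_a$ we have $H^s=\rho\cdot(F^s\circ\pi)$, so (3) gives
$$V_s=\rho\int_0^1(\partial_sF^s_t)\circ f^s_t\circ\pi\,dt=\rho\cdot(v_s\circ\pi)=0\qquad\text{on }E_a .$$
Thus $V$ is supported in $U$, and $\mu[-V]=\operatorname{Cal}(-V)=0$. Now (5) follows from $[H^0]=[H^1][-V]$.

**Step 2: concatenation.** Fix a smooth $\beta:\mathbb R\to[0,1]$ with $\beta(t)=0$ for $t\le0$ and $\beta(t)=1$ for $t\ge\frac12$. On either manifold, define the concatenation and the time reversal by
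$$(F*G)_t=\beta'(t)\,G_{\beta(t)}+\beta'(t-\tfrac12)\,F_{\beta(t-1/2)},\qquad F^-_t=-F_{1-t}.$$
The flow of $F*G$ runs the flow of $G$ and then that of $F$. So $[F*G]=[F][G]$, and likewise $[F^-]=[F]^{-1}$. Both operations preserve normalization. They act only on the time variable, so
$$\theta(F*G)=(\theta F)*(\theta G),\qquad \theta(F^-)=(\theta F)^-. \tag{6}$$

The $k$-fold concatenations of $F^0$ and of $F^1$ again represent the same class. Applying (5) to them, and using (6) and the homogeneity of $\mu$, we get
$$k\,\big|\mu[\theta^0F^0]-\mu[\theta^1F^1]\big|\le D(\mu)\qquad\text{for all }k\ge1 .$$
So $\hat\mu$ is well defined and independent of $\theta$. By (6) again,
$$\hat\mu([F][G])=\mu([\theta F][\theta G]),\qquad \hat\mu([F]^k)=\mu([\theta F]^k)=k\,\hat\mu[F]\quad(k\in\mathbb Z).$$
Hence $\hat\mu$ is a homogeneous quasi-morphism with $D(\hat\mu)\le D(\mu)$. ∎

## 4. The inherited properties

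**Proof of Theorem A(2).** Since $\hat\mu$ is independent of $\theta$, we may take $0\le\theta\le1$. For normalized $F,G$ we have $\min(F_t-G_t)\le0\le\max(F_t-G_t)$. Therefore
$$\min_\Sigma(F_t-G_t)\le\theta F_t-\theta G_t\le\max_\Sigma(F_t-G_t)\qquad\text{on }M .$$
Now apply the stability of $\mu$ to the normalized Hamiltonians $\theta F$ and $\theta G$. ∎

**Proof of Theorem A(3).** Write $\zeta=\zeta_\mu$. It vanishes on functions supported in $U$.

Suppose $h\in C^\infty(M)$ depends only on $r$ in $E$, and $h-\theta$ is supported in $U$. Then $\{h,\theta\}=0$ by (2), so $\zeta(h)=\zeta(\theta)$. Taking $h$ to be another admissible profile shows that $\zeta(\theta)$ is independent of $\theta$. Taking $h=\theta+(1-\theta/\rho)^2$, extended by $1$ over $\Delta$, gives $\zeta(\theta)\ge\min h>0$.

Now let $F$ be supported in a displaceable open set $W\subset\Sigma$. Let $m(t)$ be the mean of $F_t$, and put $c=\int_0^1m\,dt=\operatorname{Cal}(F)/\operatorname{vol}$.

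The flow $\psi_t$ of $\theta F$ preserves $\theta$, so it commutes with the flow $\tau_u$ of $\theta$. The flow of $\theta(F-m)$ is thus $\psi_t\,\tau_{-\int_0^tm}$. Hence
$$[\theta(F-m)]=[\theta F]\,[c\theta]^{-1},$$
and the two factors commute.

For $a$ close to $1$, the Hamiltonian $\theta F$ is supported in the open set $\pi^{-1}(W)\cap\{r<a\}$, which is displaceable by (4). So $\mu[\theta F]=\operatorname{Cal}(\theta F)$. This equals $\operatorname{Cal}(c\theta)$, because $\theta(F-m)$ is normalized. Therefore
$$\hat\mu[F]=\mu[\theta(F-m)]=\operatorname{Cal}(c\theta)-\mu[c\theta]=\operatorname{vol}\cdot\,\zeta(c\theta)=\zeta(\theta)\operatorname{Cal}(F).\qquad∎$$

**Proof of Theorem B.** The lift is linear, preserves order, and sends $1$ to $\theta$. So $\bar\zeta$ is monotone and $\bar\zeta(1)=1$. By (2),
$$\{\theta F,\theta G\}=\theta\,dF(\pi_*X_{\theta G})=\frac{\theta^2}{\rho}\,\{F,G\}\circ\pi\qquad\text{on }E,$$
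and the bracket vanishes near $\Delta$. This gives both quasi-linearity and the inequality with the stated constant.

Choose $a$ with $\operatorname{supp}\theta\subset E_a$. If $\operatorname{supp}F$ is displaceable, then so is $\operatorname{supp}(\theta F)$, by (4). Hence the vanishing property descends.

Given a Hamiltonian isotopy $f_t$ of $\Sigma$, lift it to $\psi_t$ using a profile equal to $\rho$ on $E_a$. Then
$$\theta(F\circ f_1)=(\theta F)\circ\psi_1 .$$
Indeed, this holds on $E_a$ by (3), and both sides vanish elsewhere. Hence $\rm Ham$-invariance descends. ∎

## 5. Remarks

**Remark 1 (the functional $\zeta_\mu$).** The statement in [Bo1] takes as given that $\zeta=\zeta_\mu$ is a quasi-state, which is standard when $B=\operatorname{vol}$. We used only quasi-linearity and $\zeta(h)\ge\min h$. For completeness, we check both under the hypotheses of Theorem A(3), for any $B$.

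If $\{H,K\}=0$, then $[H+K]=[H][K]$ with commuting factors, so $\zeta(H+K)=\zeta(H)+\zeta(K)$. The additive function $c\mapsto\zeta(cK)$ is continuous by stability, hence linear. This is quasi-linearity.

Since $\zeta(1)=1$, it remains to show that $\zeta(H)\ge0$ when $H\ge0$. For $K\le H$, stability gives
$$\zeta(H)-\zeta(K)\ge(1-B/\operatorname{vol})\operatorname{mean}(H-K).$$
If $B\le\operatorname{vol}$, take $K=0$. Otherwise take $K=\chi H$, where $0\le\chi\le1$ is a finite sum of bump functions supported in disjoint small displaceable balls. Then $\zeta(K)=0$ by the Calabi property and quasi-linearity. By Vitali's covering theorem, $\operatorname{mean}(H-K)$ can be made arbitrarily small, so $\zeta(H)\ge0$.

**Remark 2 (coisotropic reduction).** The same argument constructs the reduced quasi-morphism of [Bo2]. Let $Z\subset M$ be a closed coisotropic submanifold of positive codimension. Let $\pi:Z\to\Sigma$ be a submersion onto a closed connected symplectic manifold, with $\pi^*\sigma=\omega|_Z$. Assume that $\mu[H]=0$ for every normalized $H$ vanishing on $Z$. (In [Bo2] this is deduced from stability and superheaviness.)

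Extend $F\circ\pi$ to $M$ using a fixed tubular neighbourhood and cutoff, and make its mean zero using a fixed bump function supported off $Z$. This lift is linear, so it satisfies (6). As always in coisotropic reduction, its flow preserves $Z$ and covers the flow of $F$. Section 3 therefore applies to this lift, with $Z$ in place of $E_a$ and $1$ in place of $\rho$. It gives a homogeneous quasi-morphism on $\widetilde{\rm Ham}(\Sigma)$ of defect at most $D(\mu)$.
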